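\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\GAi}{\textbf{(GA)$_1$}}
\newcommand{\GAii}{\textbf{(GA)$_2$}}

\begin{document}

\title[An Elementary Proof of Universality for Empirical Spacings]{An Elementary Proof of Universality\\ for Empirical Spacings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
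Schubert and Venker proved that the empirical spacing distribution of the unfolded points in a bulk interval $I_N$ converges to
the Gaudin distribution, for unitary invariant ensembles and for repulsive particle systems. We give a short proof of their theorem
which uses no Riemann--Hilbert analysis and no earlier universality result. It rests on an Efron--Stein inequality for
determinantal ensembles, a direct $L^2$ estimate of the Christoffel--Darboux kernel, and a change of measure.
The proof improves the rate of convergence from $|I_N|^{-1/4+\e}$ to $|I_N|^{-1/2+\e}$, and gives this rate also for the
interactions for which they obtained none.
\end{abstract}

\maketitle

\section{Introduction}

The spacings between neighboring eigenvalues of a large random matrix follow a law that hardly depends on the matrix model.
To observe this law in a single spectrum, one rescales the points to density one and draws a histogram of their spacings.
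For a configuration $x$ with points $x_1\le\dots\le x_N$ and an interval $I$, the histogram is described by
\begin{align*}
 \s(I,x):=\sum_{j:\ x_j,x_{j+1}\in I}\delta_{x_{j+1}-x_j}
\end{align*}
and by its normalization $\hat\s(I,x)$ to total mass one (any probability measure, if $\s(I,x)=0$). In the Hermitian case the
universal law is the Gaudin distribution. With $S(t):=\sin(\pi t)/(\pi t)$ and $z_0:=0$, its distribution function is
\begin{align}\label{Gaudin}
 G(s):=\sum_{k\ge1}\frac{(-1)^{k-1}}{k!}\int_{[0,s]^k}\det[S(z_i-z_j)]_{0\le i,j\le k}\,dz_1\dots dz_k,\qquad s\ge0.
\end{align}
We are interested in the Kolmogorov distances
\begin{align*}
 \hat\Delta(I,x):=\sup_{s\ge0}\Big|\int_0^sd\hat\s(I,x)-G(s)\Big|,\qquad
 \Delta(I,x):=\sup_{s\ge0}\Big|\frac1{|I|}\int_0^sd\s(I,x)-G(s)\Big|.
\end{align*}
The total mass of $|I|^{-1}\s(I,x)$ differs from $1$ by at most $\Delta(I,x)$, so that always
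\begin{align}\label{normalization}
 \hat\Delta(I,x)\le2\Delta(I,x).
\end{align}

Two models will be considered: the unitary invariant ensembles with eigenvalues in a closed, possibly unbounded interval $J$, and
the repulsive particle systems of G\"otze and Venker \cite{GV}. Their densities on $\R^N$ are
\begin{align*}
 P_{N,V,f}(x)&:=\frac1{Z_{N,V,f}}\prod_{i<j}|x_i-x_j|^2\prod_je^{-NV(x_j)+f(x_j)}\one_J(x_j),\\
 P_{N,Q}^h(x)&:=\frac1{Z_{N,Q}^h}\prod_{i<j}|x_i-x_j|^2e^{-h(x_i-x_j)}\prod_je^{-NQ(x_j)},
\end{align*}
and we abbreviate $P_{N,V}:=P_{N,V,0}$.

We briefly recall the earlier work. For the circular unitary ensemble, Katz and Sarnak \cite{KS} bounded the expected Kolmogorov
distance by $\O(|I|^{-1/6+\e})$. Soshnikov \cite{Sos} improved this to $\O(|I|^{-1/2+\e})$ and proved a central limit theorem.
For invariant ensembles and windows shrinking to a point, the expected spacing distribution was found by Deift et al.\
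\cite{DKMVZ} and the empirical one by Schubert \cite{Sch}. Schubert and Venker \cite{SV} treated both models above on arbitrary
growing bulk intervals of the unfolded spectrum. Their main theorem gives the rate $|I|^{-1/4+\e}$ for $P_{N,V,f}$, the same rate
for $P_{N,Q}^h$ with negative-definite $h$, and convergence without a rate for general $h$. We know of no other proof of it.

The proof in \cite{SV} has three parts, and we replace each of them.
\begin{enumerate}
\item In \cite{SV} the spacing count is expanded into an alternating series, and the variance of every term is estimated through
correlation functions. Here the variance bound comes from one observation: deleting a point affects at most three spacings.
\item In \cite{SV} the sine kernel is extracted from the Riemann--Hilbert asymptotics of \cite{KSSV}. We need only an error of
order $N^{-1/2}$, and obtain it from Cauchy's theorem and one explicit polynomial.
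\item In \cite{SV} the correlation functions of $P_{N,Q}^h$ are analyzed by means of random external fields, truncations and
Vitali's theorem. We never use these correlation functions. A mean square bound for $\Delta$ passes from an invariant ensemble to
$P_{N,Q}^h$ by the Cauchy--Schwarz inequality.
\end{enumerate}

\section{Statement of Results}\label{sec_results}

Let $\mu_V$ be the equilibrium measure of $V$, that is, the probability measure on $J$ minimizing
$\iint\log|t-s|^{-1}d\mu(t)d\mu(s)+\int Vd\mu$. Its density is also written $\mu_V$, and its distribution function $F_V$.
Our assumptions are those of \cite{SV}.

\medskip
\noindent\GAi\quad $V$ and $f$ are real analytic on $J$. Either $\inf_JV''>0$, or $f=0$ and $V'$ is strictly increasing. If $J$ is
unbounded, then $V(x)-c_0f(x)\to\infty$ as $|x|\to\infty$ for some $c_0>0$. The support of $\mu_V$ lies in the interior of $J$.

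\medskip
\noindent\GAii\quad $Q$ and $h$ are even and real analytic on $\R$, and $\alpha_Q:=\inf Q''>0$. Moreover, $h$ is a Schwartz function
and $\hat h(t):=\frac1{2\pi}\int e^{-itx}h(x)dx$ decays exponentially.

\medskip
If $\alpha_Q>\sup(-h'')$, there is a compactly supported probability measure $\mu_Q^h$ with
\begin{align}\label{fixedpoint}
 \mu_Q^h=\mu_V\qquad\text{for}\qquad V:=Q+h*\mu_Q^h,
\end{align}
see \cite[Lemma 3.1]{GV}. This is the measure by which $P_{N,Q}^h$ is unfolded in \cite{SV}, and \eqref{fixedpoint} is all we use
about it. In both models the \emph{unfolded points} are therefore $\tilde x_j:=NF_V(x_j)$.

\begin{theorem}\label{main}
Let $I_N\subset[0,N]$ be intervals such that $|I_N|\to\infty$ and
\[\liminf_{N\to\infty}N^{-1}\operatorname{dist}(I_N,\{0,N\})>0.\]
Let $\E_N$ be the expectation for $P_{N,V,f}$ under \GAi, or for $P_{N,Q}^h$ under \GAii\ with
\begin{align}\label{threshold}
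 \alpha_Q>\sup(-h'')+16\kappa,\qquad\text{where }\ \kappa:=\int t^2\hat h_-(t)dt,\quad\hat h_-:=\max(-\hat h,0).
\end{align}
Then for every $\e>0$
\begin{align*}
 \E_N\hat\Delta(I_N,\tilde x)\le2\,\E_N\Delta(I_N,\tilde x)=\O\big(|I_N|^{-\frac12+\e}\big).
\end{align*}
\end{theorem}

\begin{remark}
The lower bound \eqref{threshold} on $\alpha_Q$ depends on $h$ only, and no definiteness of $h$ is assumed. Hence Theorem
\ref{main} contains both parts of the main theorem of \cite{SV}, for both normalizations. The exponent $1/2$ is the one found in
\cite{Sos} for the circular ensemble.
\end{remark}

The statement of \cite{SV} on the whole spectrum follows without any analysis of the edges.

\begin{corollary}\label{whole}
For the ensembles of Theorem \ref{main}, $\lim_{N\to\infty}\E_N\hat\Delta([0,N],\tilde x)=0$.
\end{corollary}

Theorem \ref{main} is a combination of the next three statements. To real orthonormal functions
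$\phi_1,\dots,\phi_N\in L^2(\R)$ we associate
\begin{align*}
 W:=\operatorname{span}(\phi_1,\dots,\phi_N),\quad K(x,y):=\sum_j\phi_j(x)\phi_j(y),\quad
 \Psi(x):=\frac{\det[\phi_i(x_j)]_{i,j\le N}}{\sqrt{N!}}.
\end{align*}
The probability density $\Psi^2$ is the \emph{determinantal ensemble} with kernel $K$. Its $k$-point correlation function is
$\det[K(t_i,t_j)]_{i,j\le k}$, see e.g.\ \cite[Section 3.2]{AGZ}. The ensemble $P_{N,V,f}$ is of this form with
$\phi_j=p_je^{-(NV-f)/2}\one_J$, where $p_1,\dots,p_N$ are the orthonormal polynomials of degree less than $N$. Its kernel is the
Christoffel--Darboux kernel $K_N$.

\begin{theorem}\label{kernel}
Assume \GAi, and let $\Lambda$ be a compact subset of the interior of the support of $\mu_V$. Then, uniformly for $x,y\in\Lambda$,
\begin{align*}
 \frac{K_N(x,y)}{N\sqrt{\mu_V(x)\mu_V(y)}}=S\big(NF_V(x)-NF_V(y)\big)+\O(N^{-1/2}).
\end{align*}
\end{theorem}

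\begin{theorem}\label{general}
For every $C_0>0$ there are $C,n_0$ with the following property. Let $I$ be an interval of length $n\ge n_0$, and let $x$ be drawn
from a determinantal ensemble whose kernel satisfies
\begin{align}\label{hypothesis}
 |K(t,t')-S(t-t')|\le C_0n^{-1/2}\qquad\text{for all $t,t'$ within distance $\log n$ of $I$}.
\end{align}
Then $\big(\E\,\Delta(I,x)^2\big)^{1/2}\le n^{-1/2}e^{C\sqrt{\log n}}$.
\end{theorem}

\begin{proposition}\label{density}
Assume \GAii\ and \eqref{threshold}, and let $V$ be as in \eqref{fixedpoint}. Then
\[\E_{N,V}\big(P_{N,Q}^h/P_{N,V}\big)^2=\O(1).\]
\end{proposition}

\begin{remark}
Theorem \ref{kernel} is weaker than the kernel asymptotics of \cite{SV}, whose optimal error $\O(1/N)$ we do not recover. For large
$\alpha_Q$, Proposition \ref{density} is a consequence of \cite[Proposition 4.7]{GV}. We prove both statements in full, so that
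nothing depends on those results.
\end{remark}

Apart from \eqref{fixedpoint} and textbook analysis, we quote three classical facts.
\begin{enumerate}
\item[(F1)] $G$ is the continuous distribution function of a probability measure on $(0,\infty)$, and $1-G(s)\le Ce^{-cs^2}$ for
some $C,c>0$ (see \cite{KS}, in particular Proposition 3.1.9).
\item[(F2)] Under \GAi, the support of $\mu_V$ is an interval $[a,b]$. On it, with $d(x):=(x-a)(b-x)$,
\[\mu_V(x)=r(x)\sqrt{d(x)},\qquad r(x):=\frac1{2\pi^2}\int_a^b\frac{V'(x)-V'(t)}{x-t}\frac{dt}{\sqrt{d(t)}},\]
so $r$ is smooth and positive on $[a,b]$. With $U(z):=\int\log|z-t|d\mu_V(t)$, the function $V-2U$ attains its minimum over $J$ at
every point of $[a,b]$ (see \cite[Chapters I and IV]{ST} or \cite[Sections 1 and 2]{KSSV}).
\item[(F3)] Let $e^{-\mathcal H}$ be a probability density on an open convex subset of $\R^N$ with
$\operatorname{Hess}\mathcal H\ge\rho>0$, and let $X$ be $L$-Lipschitz. Then $\E e^{\lambda(X-\E X)}\le e^{\lambda^2L^2/(2\rho)}$
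for all $\lambda\in\R$ (see \cite[Section 3]{BL} and \cite[Theorem 5.3]{Led}).
\end{enumerate}

Sections \ref{sec_general}, \ref{sec_kernel} and \ref{sec_repulsive} contain the proofs of Theorem \ref{general}, Theorem
\ref{kernel} and Proposition \ref{density}. They are put together in Section \ref{sec_remaining}. The letters $C,c$ stand for
positive constants independent of $N$ and $n$, not necessarily the same at each occurrence, and $N$ and $n$ are always taken
sufficiently large.

\section{Spacings of Determinantal Ensembles -- Proof of Theorem \ref{general}}\label{sec_general}

Write $\s:=\s(I,x)$, and let $\mathcal N$ be the number of points in $I$. We may assume that $\delta:=C_0n^{-1/2}\le1$. Since
$\E\mathcal N=\int_IK(t,t)dt$ and $|\s(\R)-\mathcal N|\le1$, hypothesis \eqref{hypothesis} gives
\begin{align}\label{mass}
 \E\mathcal N\le2n,\qquad|\E\s(\R)-n|\le C\sqrt n.
\end{align}

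\subsection{The mean}

\begin{lemma}\label{mean}
For $0\le s\le\log n$ we have $|\E\s([0,s])-nG(s)|\le C\sqrt n\,e^{8s}$.
\end{lemma}

\begin{proof}
Count the points $t\in I$ of the configuration for which $(t,t+s]$ contains a further point. This count differs from $\s([0,s])$ by
at most one, the contribution of the last point in $I$. As $\one_{\{j\ge1\}}=\sum_{k\ge1}(-1)^{k-1}\binom jk$, its expectation is
\begin{align*}
 \int_I\sum_{k\ge1}\frac{(-1)^{k-1}}{k!}\int_{[0,s]^k}\det[K(t+z_i,t+z_j)]_{0\le i,j\le k}\,dz_1\dots dz_k\,dt.
\end{align*}
We compare this with \eqref{Gaudin}. Every convex combination of $[K(t+z_i,t+z_j)]$ and $[S(z_i-z_j)]$ is positive semi-definite
with diagonal entries at most $2$. Its adjugate is positive semi-definite with diagonal entries at most $2^k$, by Hadamard's
inequality, so all its cofactors are bounded by $2^k$. By the mean value theorem the two determinants differ by at most
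$(k+1)^22^k\delta\le8^k\delta$. The total error is thus at most $1+n\delta e^{8s}$.
\end{proof}

\subsection{The variance}

Pemantle and Peres \cite{PP} showed that a functional of a determinantal process is concentrated if it changes little when a point
is deleted. We use an Efron--Stein form of this principle. It expresses the spectral gap of the Gibbs sampler, which was studied in
\cite{AOR,OR} and, with the sharp constant in the discrete case, in \cite{ALOV}. For our ensembles it has a very short proof.

\begin{lemma}\label{ES}
Let $\Phi$ be a bounded measurable function of configurations of at most $N$ points, and let $x^{(j)}$ be $x$ with $x_j$ deleted.
Then for every determinantal ensemble
\begin{align*}
 \Var\Phi(x)\le\E\sum_{j=1}^N\big(\Phi(x)-\Phi(x^{(j)})\big)^2.
\end{align*}
\end{lemma}

\begin{proof}
Let $\Pi_j$ act on $L^2(\R^N)$ as the orthogonal projection onto $W$ in the $j$-th variable. These projections commute, so
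$\Pi:=\Pi_1\cdots\Pi_N$ satisfies $1-\Pi\le\sum_j(1-\Pi_j)$. The function $\Pi(\Phi\Psi)$ is an antisymmetric element of
$W^{\otimes N}$. It is therefore a multiple of $\Psi$, namely $\langle\Phi\Psi,\Psi\rangle\Psi=(\E\Phi)\Psi$. Hence
\begin{align*}
 \Var\Phi=\|(1-\Pi)(\Phi\Psi)\|^2\le\sum_j\|(1-\Pi_j)(\Phi\Psi)\|^2.
\end{align*}
Since $\Phi(x^{(j)})\Psi$ lies in the range of $\Pi_j$, the $j$-th term is at most $\|(\Phi(x)-\Phi(x^{(j)}))\Psi\|^2$.
\end{proof}

Deleting a point outside $I$ does not change $\s$. Deleting a point in $I$ removes at most two unit masses from $\s$ and adds at
most one. For any finite partition $\mathcal B$ of $(0,\infty)$ into intervals, the squared changes of the numbers $\s(B)$,
$B\in\mathcal B$, then add up to at most $9$. Lemma \ref{ES} and \eqref{mass} yield
\begin{align}\label{variance}
 \sum_{B\in\mathcal B}\Var\s(B)\le9\,\E\mathcal N\le18n.
\end{align}

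\subsection{The supremum}

As in \cite{KS,SV}, we discretize at quantiles of $G$. The resulting maximum is handled by the dyadic decomposition of Rademacher
and Menshov.

\begin{proof}[Proof of Theorem \ref{general}]
Let $L:=\lceil\log_2n\rceil$ and $M:=2^L$, and choose $0=s_0<\dots<s_M=\infty$ with $G(s_i)=i/M$. Put $\s^\circ:=\s-\E\s$.
Since $\s([0,s])$ and $G(s)$ increase in $s$,
\begin{align*}
 n\Delta(I,x)\le\frac nM+\max_{i\le M}\big|\E\s([0,s_i])-nG(s_i)\big|+\max_{i\le M}\big|\s^\circ([0,s_i])\big|.
\end{align*}
By (F1) we have $s_{M-1}\le C\sqrt{\log n}$. Lemma \ref{mean} and \eqref{mass} therefore bound the first maximum by
$\sqrt n\,e^{C\sqrt{\log n}}$.

For $0\le l\le L$, let $\mathcal B_l$ be the partition of $(0,\infty)$ into right-closed intervals obtained by cutting at those
$s_i$ for which $2^l$ divides $i$. By the binary expansion of $i$, each $(0,s_i]$ is a disjoint union of at most $L+1$ intervals
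from these partitions. Almost surely $\s(\{0\})=0$, so the Cauchy--Schwarz inequality and \eqref{variance} give
\begin{align*}
 \E\max_{i\le M}\s^\circ([0,s_i])^2\le(L+1)\sum_{l=0}^L\sum_{B\in\mathcal B_l}\Var\s(B)\le18(L+1)^2n.
\end{align*}
As $n/M\le1$, the theorem follows.
\end{proof}

\section{The Sine Kernel -- Proof of Theorem \ref{kernel}}\label{sec_kernel}

The function $K_x:=K_N(x,\cdot)$ is the only element of $W$ with $\langle u,K_x\rangle=u(x)$ for all $u\in W$. Writing $\mu:=\mu_V$
and $F:=F_V$, we will show that
\begin{align*}
 D_x(y):=\frac{\sin\pi N(F(y)-F(x))}{\pi(y-x)}
\end{align*}
almost has this reproducing property (Lemma \ref{reproducing}) and almost belongs to $W$ (Lemma \ref{polynomial}). Proving
universality by comparing reproducing kernels in $L^2$ is an idea of Lubinsky \cite{Lub}, see also \cite{LL}, and approximate
reproducing kernels are used for Bergman spaces in \cite{BBS}. Polynomials with zeros at quantiles of $\mu$ are a standard tool of
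weighted approximation \cite{Tot}.

By (F2), after adding a constant to $V$ we have $V\ge2U$ on $J$ with equality on $[a,b]$. Then
\begin{align*}
 W=\{pe^{-NU}w:\ \deg p<N\},\qquad w:=e^{-N(V/2-U)+f/2}\one_J.
\end{align*}
Note that $w=e^{f/2}$ on $[a,b]$ and $w\le C$ on $\R$. Indeed, $w\le e^{f/2}$ on $J$. If $J$ is unbounded, then $V$ grows at least
linearly, so for $|x|\ge C$ and $N\ge2/c_0$ we have $N(V-2U)\ge NV/2\ge f$. Norms and inner products below are those of $L^2(\R)$.

\begin{lemma}\label{reproducing}
Let $p$ be a real polynomial of degree less than $N$, and put $v:=pe^{-NU}$ and $u:=vw$ on $\R$. Then
\begin{enumerate}
\item $\|v\|\le C\|u\|$,
\item $v(x)=\langle v,D_x\rangle$ for $x\in\R$,
\item $|p(z)|\le C(\Im z)^{-1/2}e^{NU(z)}\|u\|$ for $\Im z>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $g(z):=\int\log(z-t)d\mu(t)$ is analytic in the upper half-plane and continuous up to $\R$, where it equals
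$U+i\pi(1-F)$. So $q:=(-1)^Npe^{-Ng}$ is analytic there, is $\O(1/|z|)$ at infinity, and has continuous boundary values
$q=ve^{i\pi NF}$. Cauchy's theorem gives
\begin{align*}
 \int_\R q^2=0,\qquad \mathrm{p.v.}\!\int_\R\frac{q(y)}{y-x}dy=i\pi q(x),\qquad\int_\R\frac{q(y)}{y-z}dy=2\pi iq(z).
\end{align*}
Outside $[a,b]$ we have $q^2=v^2$. The first identity thus shows $\int_{\R\setminus[a,b]}v^2\le\int_a^bv^2$, which implies (1). For
(2), multiply the second identity by $e^{-i\pi NF(x)}$ and take imaginary parts. For (3), apply the Cauchy--Schwarz inequality and
(1) to the third.
\end{proof}

\begin{lemma}\label{polynomial}
There is an integer $k\ge1$ such that for all $N>2k$ and $x\in(a,b)$ some real polynomial $R(y)=\pm\prod_{j=1}^N(y-\gamma_j)$ with
zeros in $[a,b]$ has the following properties, uniformly in $N$ and $x$.
\begin{enumerate}
\item $|R|e^{-NU}\le C$ on $\R$.
\item $R(y)e^{-NU(y)}=e^{B(y)}\sin\pi(N-2k)(F(y)-F(x))$ for $y\in(a,b)$, where $B$ and $B'$ are bounded on each compact subset of
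$(a,b)$.
\item $\big|\sum_j\varphi(\gamma_j)-N\int\varphi\,d\mu\big|\le C\int_a^b|\varphi'|$ for all $\varphi\in C^1[a,b]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $M\ge1$, let $\gamma_1,\dots,\gamma_M$ be the points $t\in[a,b)$ at which $M(F(t)-F(x))$ is an integer. Put
$R_0(y):=\prod_{j\le M}(y-\gamma_j)$ and $\nu:=\sum_{j\le M}\delta_{\gamma_j}-M\mu$. The measure $\nu$ has total mass zero and
$|\nu([a,t])|\le1$, so integration by parts gives Koksma's inequality
\begin{align}\label{Koksma}
 \Big|\int\varphi\,d\nu\Big|\le\int_a^b|\varphi'|.
\end{align}
We have $\log|R_0(y)|-MU(y)=\int\log|y-t|d\nu(t)$. For real $y\notin[a,b]$, \eqref{Koksma} therefore yields
\begin{align}\label{outside}
 |R_0(y)|e^{-MU(y)}\le\max\Big(\frac{y-a}{y-b},\frac{y-b}{y-a}\Big)\le2+\frac{(b-a)^2}{|d(y)|}.
\end{align}
For $y\in(a,b)$ we compare with equally spaced points on a circle. The identities
$\prod_{j=1}^M|2\sin\pi(s-j/M)|=|2\sin\pi Ms|$ and $\int_0^1\log|2\sin\pi s|ds=0$ show that
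\[\int\log|2\sin\pi(F(y)-F(t))|\,d\nu(t)=\log|2\sin\pi M(F(y)-F(x))|.\]
Consequently
\begin{align}\label{inside}
 R_0(y)e^{-MU(y)}=\pm2e^{A(y)}\sin\pi M(F(y)-F(x)),
\end{align}
where
\[A(y):=\int\ell(y,t)d\nu(t),\qquad\ell(y,t):=\log\frac{y-t}{2\sin\pi(F(y)-F(t))}.\]
The sign in \eqref{inside} is constant, because both sides have the same simple zeros. The function $\ell$ depends neither on $M$
nor on $x$, and $\partial_t\ell$ and $\partial_t\partial_y\ell$ are continuous on $(a,b)\times[a,b]$. By \eqref{Koksma}, $A$ and
$A'$ are uniformly bounded on compact subsets of $(a,b)$.

Next we show that $A$ grows at most logarithmically at $a$ and $b$. Write
\[-\ell(y,t)=\log\big(2\pi S(F(y)-F(t))\big)+\log\bar\mu(y,t),\qquad
\bar\mu(y,t):=\int_0^1\mu\big((1-\lambda)y+\lambda t\big)d\lambda.\]
On $[0,1)$ the function $S$ decreases and $S(s)\ge1-s$. So the first summand has total variation in $t$ at most
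$-\log(F(y)(1-F(y)))\le C+C|\log d(y)|$. For the second, (F2) gives $\mu\ge c\sqrt d$ and $|\mu'|\le C/\sqrt d$. Since $\sqrt d$ is
concave, it follows that $\bar\mu\ge c(\sqrt{d(y)}+\sqrt{d(t)})$ and $|\partial_t\bar\mu|\le C/\sqrt{d(t)}$. Hence
\[\int_a^b|\partial_t\log\bar\mu|\,dt\le\int_a^b\frac{C\,dt}{\sqrt{d(t)}\big(\sqrt{d(y)}+\sqrt{d(t)}\big)}\le C+C|\log d(y)|.\]
By \eqref{Koksma}, $e^A\le Cd^{-k}$ on $(a,b)$ for some integer $k\ge1$ independent of $M$ and $x$.

Now take $M:=N-2k$ and $R:=\pm R_0d^k$, with the sign from \eqref{inside}. Property (1) follows from \eqref{outside} and
\eqref{inside}, as $e^{-2U}$ and $de^{-2U}$ are bounded on $\R$. Property (2) holds with $B:=A+\log(2d^k)-kV$. Property (3) follows
from \eqref{Koksma}, as each of the $2k$ new zeros adds at most $\int_a^b|\varphi'|$ to the error.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}]
Let $\Lambda'\subset(a,b)$ be a compact interval containing $\Lambda$ in its interior. For $x\in\Lambda$ take $R$ from Lemma
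\ref{polynomial}, and define
\begin{align*}
 \psi_x(y)&:=\frac{w(x)}{w(y)}D_x(y)\one_{[a,b]}(y),\qquad u_x(y):=\frac{R(y)e^{-NU(y)}w(y)}{\pi(y-x)e^{B(x)}w(x)},\\
 \Sigma_x(y)&:=N\sqrt{\mu(x)\mu(y)}\,S\big(NF(y)-NF(x)\big).
\end{align*}
Note that $u_x\in W$, because $R(x)=0$. On $\Lambda'$ each of the three functions equals $D_x(y)(1+\O(|y-x|))+\O(1)$, where the last
term accounts for the frequency $N-2k$ in $u_x$. Since $|D_x(y)|\le1/|y-x|$, they differ from $D_x$ by $\O(1)$ on $\Lambda'$. Off
$\Lambda'$ they are all $\O(1/|y-x|)$, in the case of $u_x$ by Lemma \ref{polynomial} (1) and $w\le C$. Hence
\begin{align}\label{close}
 \|\psi_x-D_x\|+\|u_x-D_x\|+\|\Sigma_x-D_x\|\le C.
\end{align}
For $u=vw\in W$, Lemma \ref{reproducing} (1), (2) and \eqref{close} give
\begin{align*}
 \langle u,K_x\rangle=u(x)=\langle u,\psi_x\rangle+w(x)\int_{\R\setminus[a,b]}vD_x=\langle u,u_x\rangle+\O(\|u\|).
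\end{align*}
The choice $u=K_x-u_x$ shows $\|K_x-u_x\|\le C$, and so $\|K_x-\Sigma_x\|\le C$.

For $x,y\in\Lambda$, the substitution $t=NF(\cdot)$ and the identity $S*S=S$ yield
\begin{align*}
 \frac{\langle\Sigma_x,\Sigma_y\rangle}{N\sqrt{\mu(x)\mu(y)}}=\int_0^NS(t-NF(x))S(t-NF(y))dt=S\big(NF(x)-NF(y)\big)+\O(1/N).
\end{align*}
In particular $\|\Sigma_x\|\le C\sqrt N$. Therefore
$K_N(x,y)=\langle K_x,K_y\rangle=\langle\Sigma_x,\Sigma_y\rangle+\O(\sqrt N)$, which proves the theorem.
\end{proof}

\section{The Change of Measure -- Proof of Proposition \ref{density}}\label{sec_repulsive}

The field $V$ in \eqref{fixedpoint} is real analytic and satisfies $V''\ge\alpha:=\alpha_Q-\sup(-h'')>16\kappa$. So \GAi\ holds with
$f=0$ and $J=\R$. We keep the notation of Section \ref{sec_kernel}, write $\E:=\E_{N,V}$, and set
\begin{align*}
 \xi(t):=\sum_je^{itx_j}-N\int e^{ity}d\mu(y),\qquad H:=\frac12\int\hat h(t)|\xi(t)|^2dt.
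\end{align*}
By Fourier inversion, $H$ equals $\sum_{i<j}h(x_i-x_j)-N\sum_j(h*\mu)(x_j)$ up to an additive constant. Hence
\begin{align}\label{ratio}
 P_{N,Q}^h/P_{N,V}=e^{-H}/\,\E e^{-H}.
\end{align}
This representation, and the use of concentration of measure to control it, are due to \cite{GV}. One also needs a bound on
$\E\xi$ that is uniform in $N$. Such bounds go back to Johansson \cite{Joh} and are usually derived from loop equations. The
polynomial of Lemma \ref{polynomial} gives one directly.

\begin{lemma}\label{bias}
For every $\eta>0$ we have $\int e^{-2\eta|t|}|\E\xi(t)|^2dt=\O(1)$.
\end{lemma}

\begin{proof}
Take $R$ from Lemma \ref{polynomial}, for any $x$, and put $m:=K_N(y,y)dy-\sum_j\delta_{\gamma_j}$. By property (3) of $R$, we have
$|\E\xi(t)-\int e^{ity}dm(y)|\le C|t|$. By Plancherel's theorem,
\begin{align*}
 \pi\int e^{-2\eta|t|}\Big|\int e^{ity}dm(y)\Big|^2dt=\int_{\Im z=\eta}|s(z)|^2|dz|,\qquad s(z):=\int\frac{dm(y)}{z-y}.
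\end{align*}
It suffices to bound the right-hand side. For $\Im z=\eta$ consider the operator
\[(Tp)(y):=\frac{p(y)-p(z)R(y)/R(z)}{z-y}\]
on the complex polynomials of degree less than $N$. It inverts multiplication by $z-y$ modulo $R$, so its trace is
$\sum_j(z-\gamma_j)^{-1}$. Computing the trace in the orthonormal basis $(p_j)$ instead, we find
\begin{align*}
 s(z)=\sum_j\frac{p_j(z)}{R(z)}\int\frac{R(y)}{z-y}\,p_j(y)e^{-NV(y)}dy.
\end{align*}
Lemma \ref{reproducing} (3) bounds the norm of $p\mapsto p(z)$ and thus gives $\sum_j|p_j(z)|^2\le Ce^{2NU(z)}$. Property (3) of $R$
with $\varphi=\log|z-\cdot|$ gives $|R(z)|\ge ce^{NU(z)}$. By the Cauchy--Schwarz and Bessel inequalities and property (1) of $R$,
\begin{align*}
 |s(z)|^2\le C\int\frac{R(y)^2e^{-NV(y)}}{|z-y|^2}dy\le C\int\frac{e^{2U(y)-V(y)}}{|z-y|^2}dy.
\end{align*}
The integral of the last expression over $\Im z=\eta$ is $C\pi\eta^{-1}\int e^{2U-V}<\infty$.
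\end{proof}

\begin{proof}[Proof of Proposition \ref{density}]
For $t\neq0$ let $X_t$ and $Y_t$ be the real and imaginary parts of $\xi(t)-\E\xi(t)$. They are symmetric in $x$ and
$|t|\sqrt N$-Lipschitz. On the convex set $\{x_1<\dots<x_N\}$ the Hessian of $-\log P_{N,V}$ is at least $N\alpha$. So (F3) gives
$\E e^{\lambda X_t}\le e^{\lambda^2t^2/(2\alpha)}$. Letting $\lambda\to0$, or averaging over a centered Gaussian $\lambda$ of
variance $\alpha/(2t^2)$, we obtain
\begin{align}\label{subgaussian}
 \E X_t^2\le t^2/\alpha,\qquad\E e^{\alpha X_t^2/(4t^2)}\le\sqrt2,
\end{align}
and likewise for $Y_t$. Since $\hat h$ decays exponentially, Lemma \ref{bias} shows $\int|\hat h||\E\xi|^2\le C$. With the first
bound in \eqref{subgaussian} this gives $\E H\le C$, and hence $\E e^{-H}\ge e^{-C}$. It also gives
\[-2H\le C+2\int\hat h_-(t)(X_t^2+Y_t^2)dt.\]
If $\kappa=0$, the integral vanishes. Otherwise Jensen's inequality for the probability measure $\kappa^{-1}t^2\hat h_-(t)dt$,
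together with $4\kappa\le\alpha/4$, yields
\begin{align*}
 \E e^{-2H}\le e^C\int\frac{\E e^{4\kappa X_t^2/t^2}+\E e^{4\kappa Y_t^2/t^2}}2\,\frac{t^2\hat h_-(t)}\kappa\,dt\le\sqrt2\,e^C.
\end{align*}
In view of \eqref{ratio}, the proof is complete.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{whole}}\label{sec_remaining}

\begin{proof}[Proof of Theorem \ref{main}]
Consider first $P_{N,V,f}$. Let $\tau:\R\to\R$ be the increasing bijection that equals $NF_V$ on $[a,b]$ and has slope one
elsewhere. The points $\tau(x_j)$ form a determinantal ensemble with kernel
\[K(\tau(x),\tau(y))=K_N(x,y)/\sqrt{\tau'(x)\tau'(y)},\]
and those lying in $(0,N)$ are exactly the $\tilde x_j$ lying there. Put $n:=|I_N|\le N$. The $\log n$-neighborhood of $I_N$ is
contained in $[cN,(1-c)N]$, so Theorem \ref{kernel} verifies \eqref{hypothesis}. Theorem \ref{general} then gives
\begin{align}\label{L2}
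 \big(\E_{N,V,f}\,\Delta(I_N,\tilde x)^2\big)^{1/2}=\O(n^{-1/2+\e}).
\end{align}
By \eqref{fixedpoint}, the ensembles $P_{N,Q}^h$ and $P_{N,V}$ are unfolded by the same map. Hence Proposition \ref{density} and
\eqref{L2} imply
\begin{align*}
 \E_{N,Q}^h\Delta(I_N,\tilde x)\le\big(\E_{N,V}(P_{N,Q}^h/P_{N,V})^2\big)^{1/2}\big(\E_{N,V}\Delta(I_N,\tilde x)^2\big)^{1/2}
 =\O(n^{-1/2+\e}).
\end{align*}
In both models the bound for $\hat\Delta$ follows from \eqref{normalization}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{whole}]
Fix $0<\delta<1/2$, and let $I_N:=[\delta N,(1-\delta)N]$ and $\Delta:=\Delta(I_N,\tilde x)$. At least $(1-2\delta)(1-\Delta)N$ of
the $N-1$ spacings are counted by $\s(I_N,\tilde x)$. So $\hat\s([0,N],\tilde x)$ is a mixture of $\hat\s(I_N,\tilde x)$ and another
probability measure, the latter with weight at most $2\delta+\Delta$. With \eqref{normalization} we get
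$\hat\Delta([0,N],\tilde x)\le2\delta+3\Delta$. Take expectations, let $N\to\infty$ using Theorem \ref{main}, and then let
$\delta\to0$.
\end{proof}

\end{document}
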